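\documentclass[12pt, a4paper, reqno, oneside]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\def\ov{\overline}

\title[On recognition by order and degree pattern]{On recognition of the simple classical groups by order and degree pattern}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The degree pattern of a finite group is the list of vertex degrees of its prime graph. It is proved that $PSL_n(2)$ is determined among finite groups by its order and degree pattern for every $n\geq3$, as had been conjectured. Up to the coincidence between $PSp_{2n}(q)$ and $P\Omega_{2n+1}(q)$, the same is proved for all simple classical groups of large dimension over a given field, and for classical groups of a given large dimension over almost all prime fields.
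\end{abstract}

\footnotetext{{\em $2020$ Mathematics Subject Classification}: 20D60, 20D06.\\
{\em Keywords}: simple classical group, prime graph, degree pattern, OD-characterization.}

\maketitle

\section{Introduction}

Let $\pi(G)$ be the set of primes dividing the order of a finite group $G$. The {\em prime graph} $\Gamma(G)$ has vertex set $\pi(G)$, and distinct primes $r$ and $s$ are adjacent in it when $G$ has an element of order $rs$. The {\em degree pattern} $D(G)$ assigns to each prime in $\pi(G)$ its degree in $\Gamma(G)$. A finite simple group is determined by its order and the set of its element orders \cite{VGM}. In 2005, Moghaddamfar, Zokayi, and Darafsheh \cite{MZD} began to study what remains of this statement when only the order and the degree pattern are given. A group $L$ is {\em OD-characterizable} if every finite group $G$ with $|G|=|L|$ and $D(G)=D(L)$ is isomorphic to~$L$.

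The sporadic groups \cite{MZD} and the groups $L_2(q)$ \cite{ZS} are OD-characterizable (we use the {\em Atlas} names for simple groups). The question is also settled for simple groups with no prime divisor above $29$ \cite{MM}, for $U_3(q)$ and $U_4(q)$ with $q<100$ \cite{ACHM}, and for several groups $L_4(q)$ \cite{AM}. There are exceptions. For example, if $q$ is odd and $n\geq3$, the nonisomorphic groups $S_{2n}(q)$ and $O_{2n+1}(q)$ have the same order and prime graph. The related problem in which the whole graph is given is treated in \cite{Kov} for graphs with at least three components.

Much less is known in large rank. It was conjectured that $L_n(2)$ is OD-characterizable for all $n$, see \cite{AMR,MR}. This has been verified for $n\leq11$, and for $n\in\{k,k+1\}$ when $2^k-1$ is a prime \cite{MZD,AMR,Kh,MR}. To our knowledge, no family of groups of Lie type of unbounded rank has been shown to be OD-characterizable without such a primality assumption. There are two difficulties. The degree pattern does not say which pairs of primes are nonadjacent, and the degrees themselves depend on the unknown factorizations of the numbers $q^i\pm1$.

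Li, Moghaddamfar, Vasil'ev, and Wang \cite{LMVW} also had to work without nonadjacent pairs, since the direct squares that they recognized by element orders have complete prime graphs. They controlled the solvable radical through the normalizers of its Sylow subgroups. A cyclic Sylow subgroup of the radical is centralized by a subgroup covering the socle of the quotient, and otherwise fixed points come from noncyclic subgroups or from theorems of Hall--Higman type \cite[Lemmas 2.5, 2.6, 2.8, 2.9]{LMVW}. We use this idea quantitatively. It gives the prime divisors of the radical too many neighbors, and the degree pattern detects this.

\begin{theorem}\label{th1}
The group $L_n(2)$ is OD-characterizable for every $n\geq3$.
\end{theorem}

Now let $L$ be one of the simple groups $L_n(q)$, $U_n(q)$, $S_{2n}(q)$, $O_{2n+1}(q)$, $O^\pm_{2n}(q)$, and write $n=n(L)$. The {\em index} of a prime $r\in\pi(L)$ coprime to $q$ is the multiplicative order modulo $r$ of $q$ if $L$ is linear, of $-q$ if $L$ is unitary, and of $q^2$ otherwise (cf.\ \cite{V15}). Let $Y(L)$ be the set of primes of index greater than $n/2$. Let $w(L)$ be the largest number of distinct prime divisors of one of the numbers $q^{2i}-1$, $1\leq i\leq n$.

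\begin{theorem}\label{th2}
There is an absolute constant $C$ with the following property. Let $L$ be a simple classical group with $|Y(L)|\geq Cw(L)$. If $G$ is a finite group with $|G|=|L|$ and $D(G)=D(L)$, then either $G\simeq L$ or $\{G,L\}=\{S_{2n}(q),O_{2n+1}(q)\}$.
\end{theorem}

The hypothesis only excludes a very uneven distribution of primes among the numbers $q^{2i}-1$. It holds in the following two ranges.

\begin{corollary}\label{cor}
There are absolute constants $c$ and $n_0$ such that the conclusion of Theorem~{\rm\ref{th2}} holds
\begin{enumerate}
\item[(1)] for all $n$ and $q$ with $n\geq q^c;$
\item[(2)] for each $n\geq n_0$ and all primes $q$ outside a set of density zero in the primes.
\end{enumerate}
\end{corollary}

Our method does not reach all fields, so the next question remains open.

\begin{problem}
Does the conclusion of Theorem~{\rm\ref{th2}} hold for all $q$ once $n$ is large enough?
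\end{problem}

Section~2 contains the general lemmas, and Section~3 the facts on classical groups. Theorem~\ref{th1} is proved in Section~4. Theorem~\ref{th2} and its corollary are proved in Section~5. The proofs depend on the classification of finite simple groups.

\section{Preliminaries}

For an integer $m\geq1$, we write $\pi(m)$ for the set of its prime divisors, and $m_r$, $m_{r'}$, $m_\sigma$ for its $r$-part, $r'$-part, and $\sigma$-part. The set consisting of $r$ and its neighbors in $\Gamma(G)$ is denoted by $\Gamma_G[r]$. The remaining vertices are the {\em non-neighbors} of $r$. A {\em coclique} is a set of pairwise nonadjacent vertices. The largest size of a coclique is $t(G)$, and the largest size of a coclique containing $r$ is $t(r,G)$. All constants implied by the symbol $O$ are absolute.

Let $R_e(a)$ be the set of primes modulo which $a$ has order $e$.

\begin{lemma}\label{l:zs}
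If $a\geq2$, $e\geq3$, and $(a,e)\neq(2,6)$, then $R_e(a)\neq\varnothing$, and the $R_e(a)$-part of $a^e-1$ is at least $a^{\varphi(e)}/4e$.
\end{lemma}

\begin{proof}
The first claim is Zsigmondy's theorem \cite{Zs}. It is well known that the part in question is $\Phi_e(a)$ divided by at most one prime divisor of $e$. Also $\Phi_e(a)\geq a^{\varphi(e)}\prod_{j\geq1}(1-2^{-j})>a^{\varphi(e)}/4$.
\end{proof}

\begin{lemma}[Vasil'ev \cite{V05}]\label{l:vas}
Let $G$ be a finite group with $t(G)\geq3$ and $t(2,G)\geq2$. Let $K$ be its solvable radical and $\ov G=G/K$. Then the following hold:
\begin{enumerate}
\item[(1)] $S\leq\ov G\leq\Aut S$ for a nonabelian simple group $S;$
\item[(2)] in a coclique of $\Gamma(G)$ of size at least $3$, at most one prime divides $|K|\cdot|\ov G/S|;$ in particular, $t(S)\geq t(G)-1;$
\item[(3)] unless $S$ is $A_7$ or $L_2(u)$, no non-neighbor of $2$ divides $|K|\cdot|\ov G/S|$.
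\end{enumerate}
\end{lemma}

The next lemma is the form in which we use the idea of \cite{LMVW}. Congruences like (3) are standard in work on degree patterns, and the use of parabolic subgroups in (4) follows \cite{V15}.

\begin{lemma}\label{l:rad}
Let $K$ be a normal solvable subgroup of $G$, and let $S\leq G/K\leq\Aut S$ with $S$ nonabelian simple. Suppose that $r\in\pi(K)$, $|K|_r=r^a$, and $s\in\pi(S)$ is a non-neighbor of $r$ in $\Gamma(G)$. Then the following hold:
\begin{enumerate}
\item[(1)] $S$ is a quotient of a subgroup of $GL_a(r);$
\item[(2)] if $s$ is odd, then the Sylow $s$-subgroups of $S$ are cyclic{\rm;}
\item[(3)] if $s\notin\pi(K)$, then $|G|_s$ divides $r^a-1;$
\item[(4)] if $s\notin\pi(K)$ is odd, $S$ is classical in characteristic $p_0\notin\{r,s\}$, and $s$ is adjacent to $p_0$ in $\Gamma(S)$, then $s$ is a Fermat prime.
\end{enumerate}
\end{lemma}

\begin{proof}
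Let $R$ be a Sylow $r$-subgroup of $K$ and $N=N_G(R)$, so that $G=KN$ by the Frattini argument. A Sylow $s$-subgroup $Q$ of $N$ acts on $R$ fixed-point-freely. Hence $|Q|$ divides $r^a-1$, and $Q$ is cyclic if $s$ is odd. Since $Q$ maps onto a Sylow subgroup of $G/K$, we get (2) and (3).

Let $N_1$ be the preimage of $S$ in $N$, let $V=R/\Phi(R)$, and let $B=C_{N_1}(V)$. The group $B/C_{N_1}(R)$ is an $r$-group, so $s$ does not divide $|B|$. As $S$ is simple, this gives $B\leq K$. Thus the subgroup $H=N_1/B$ of $GL(V)$ maps onto $S$, which proves (1).

In case (4), some $\ov x\in S$ of order $s$ centralizes a nontrivial unipotent element. By the Borel--Tits theorem \cite[3.1.3, 3.1.4]{GLS}, $\ov x$ lies in a proper parabolic subgroup and acts nontrivially on its unipotent radical $U_0$. The preimage of $U_0\langle\ov x\rangle$ in $H$ has the form $W\rtimes\langle x\rangle$, where $W$ is an $s'$-group and $|x|=s$. An $x$-invariant Sylow $p_0$-subgroup $U$ of $W$ maps onto $U_0$, so $[U,x]\neq1$. The group $U\langle x\rangle$ acts faithfully on $V$. If $s$ is not a Fermat prime, then $C_V(x)\neq0$ by the Hall--Higman--Shult theorem \cite[(36.2)]{Asch}. By coprime action, $G$ then has an element of order $rs$, a contradiction.
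\end{proof}

\begin{lemma}\label{l:deg}
Let a nonabelian simple group $S$ be a quotient of a subgroup of $GL_a(r)$, and suppose that $S$ is not of Lie type in characteristic $r$. Then the following hold:
\begin{enumerate}
\item[(1)] if $s\in\pi(S)$ and $s>71$, then $s\leq2a+1;$
\item[(2)] if $S$ is of Lie type, then $\log|\Aut S|=O(\log^2a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Feit--Tits theorem \cite{FT}, either $S$ embeds in $Sp_{2k}(2)$ with $2^k\leq a$, or $S$ has a nontrivial projective representation of degree at most $a$ in characteristic $r$. Both claims are clear in the first case, so consider the second. Sporadic groups have no prime divisors above $71$. If $S=A_k$ with $k>71$, then $a\geq k-2$ \cite[5.3.7]{KL}.

For $S$ of Lie type over a field of order $u$ we use the Landazuri--Seitz bounds \cite[Table 5.3.A]{KL}. The exceptional entries of that table have no prime divisors above $17$. For the main classical series the comparison is as follows.
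$$
\begin{array}{c|c|c}
S&\text{lower bound for }a&\text{upper bound for }s\\ \hline
L_2(u)&(u-1)/(2,u-1)&u\text{ for odd }u,\ \ u+1\text{ for even }u\\
L_k(u),\ k\geq3&u^{k-1}-1&(u^k-1)/(u-1)\\
U_k(u),\ k\geq3&(u^k-u)/(u+1)&(u^k+1)/(u+1)\\
S_{2k}(u),\ u\text{ odd}&(u^k-1)/2&(u^k+1)/2
\end{array}
$$
For the other symplectic and orthogonal groups with $n(S)=k$, we have $s\leq u^k+1$ and $2a\geq u^k$. For the exceptional groups, $2a+1$ is at least the order of every maximal torus. This proves (1). The same table gives $l\log u=O(\log a)$, where $l$ is the untwisted rank of $S$. Since $\log|\Aut S|=O(l^2\log u)$, we get (2).
\end{proof}

The last lemma is read off from the orders of the groups of Lie type and of their outer automorphism groups \cite[Tables 5.1.A, 5.1.B]{KL}.

\begin{lemma}\label{l:lie}
Let $S$ be a simple group of Lie type over a field of order $u=p_0^{f_0}$, $p_0$ a prime. Then $|\Out S|\leq2\log_2|S|_{p_0}$ and $|\Aut S|<|S|_{p_0}^4$. Every prime in $\pi(\Out S)\setminus\pi(S)$ divides $f_0$, and $\pi(u-1)\subseteq\pi(S)$.
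\end{lemma}

\section{Simple classical groups}

In this section $L$ is a simple classical group over a field of order $q=p^f$, $p$ a prime, with $n=n(L)\geq12$. We put $Y=Y(L)$ and $w=w(L)$. A prime of index $i$ divides $q^{2i}-1$ and is greater than $i$. A nonempty set $R_e(q)$ contained in $Y$ is called a {\em class}. All primes in a class have the same index.

The first lemma is part of the adjacency criterion of Vasil'ev and Vdovin \cite{VV05,VV11}; see also \cite[Lemma 2.4]{V15}.

\begin{lemma}\label{l:adj}
The following hold in $\Gamma(L)$:
\begin{enumerate}
\item[(1)] the primes outside $Y$ are pairwise adjacent, and so are the primes of a given even index{\rm;}
\item[(2)] if primes of indices $i$ and $j$ are adjacent and $i+j>n$, then one of $i$, $j$ divides the other{\rm;}
\item[(3)] $2\leq t(p,L)\leq4;$
\item[(4)] some class of index $n-1$ or $n$ consists of non-neighbors of $2$.
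\end{enumerate}
\end{lemma}

\begin{lemma}\label{l:nb}
If $r$ has index $i\geq n/2$, then $|\Gamma_L[r]\cap Y|\leq w$. If $i\geq n-2$, then $|\Gamma_L[r]|\leq3w$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:adj}(2), the primes in $\Gamma_L[r]\cap Y$ all have index $i$ if $i>n/2$, and index $n$ if $i=n/2$. If $i\geq n-2$, then every prime in $\Gamma_L[r]$ divides $p(q^4-1)(q^{2i}-1)$.
\end{proof}

\begin{lemma}\label{l:size}
We have $|L|<q^{3n^2}$, and $|L|_r\leq(4(q+1))^n$ for $r\neq p$. For each $i$ with $n/2<i<n$ there is a class of index $i$. If $n$ is large enough, then $|L|_R\geq q^{n^{1/3}}$ for every class $R$.
\end{lemma}

\begin{proof}
The first bound follows from the order formulas. A Sylow $r$-subgroup normalizes a maximal torus \cite[4.10.2]{GLS}. That torus has order at most $(q+1)^n$, and the $r$-part of the order of the Weyl group is at most $4^n$. A class of index $i$ is a set $R_e(q)$ with $e\in\{i/2,i,2i\}$. Hence the other claims follow from the order formulas, Lemma~\ref{l:zs}, and the inequality $\varphi(e)\geq\sqrt e$ for $e>6$.
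\end{proof}

Let $e_1(L)>e_2(L)$ be the two largest orders of $p$ modulo primes in $\pi(L)\setminus\{p\}$. These are Artin's invariants, see \cite{KLST}. The order formulas and Lemma~\ref{l:zs} give their values.

\begin{lemma}\label{l:artin}
Let $n'$ be the largest odd number not exceeding $n$. Then $e_1(L)$ and $e_2(L)$ are as follows.
$$
\begin{array}{c|c|c|c|c}
L&L_n(q)&U_n(q)&S_{2n}(q),\,O_{2n+1}(q),\,O^-_{2n}(q)&O^+_{2n}(q)\\ \hline
e_1&nf&2n'f&2nf&2(n-1)f\\
e_2&(n-1)f&2(n'-2)f&2(n-1)f&2(n-2)f
\end{array}
$$
The primes in $R_{e_1}(p)$ and $R_{e_2}(p)$ lie in $Y$.
\end{lemma}

For $L_n(2)$ we need explicit estimates.

\begin{lemma}\label{l:two}
Let $L=L_n(2)$, and let $m$ be the odd number in $\{n-1,n\}$. Then the following hold:
\begin{enumerate}
\item[(1)] $R_m(2)$ contains a prime $v>71$, and $v\geq2n-1;$
\item[(2)] $\Gamma_L[v]=\Gamma_{L_m(2)}[v]=\pi(2^m-1);$
\item[(3)] $|\pi(2^m-1)|\leq m/5;$
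\item[(4)] $|L|_{2'}>2^{n(n+1)/2-2}$, and $|L|_r<2^{6n/5}$ for every odd prime $r;$
\item[(5)] $|L|_3=((3\lfloor n/2\rfloor)!)_3$.
\end{enumerate}
\end{lemma}

\begin{proof}
The primes modulo which $2$ has odd order are $7,23,31,47,71,73,\ldots$. The first five have orders $3,11,5,23,35$. Since $m\geq11$, and $89\in R_{11}(2)$, $178481\in R_{23}(2)$, $122921\in R_{35}(2)$, the prime $v$ exists. As $v\equiv1\pmod{2m}$, we get (1). In both $L$ and $L_m(2)$, the centralizer of an element of order $v$ is cyclic of order $2^m-1$, which gives (2).

Put $z=|\pi(2^m-1)|$. The products of the first three, four, five, and six primes in the list above exceed $2^{12}$, $2^{17}$, $2^{23}$, and $2^{30}$, respectively. The later primes exceed $2^5$. Since $m\geq11$ is odd, and $2^{13}-1$ and $2^{19}-1$ are primes, it follows that $m\geq5z$.

The first bound in (4) follows from $\prod_{j\geq1}(1-2^{-j})>1/4$. If $r\in R_e(2)$ and $h=\lfloor n/e\rfloor$, then $|L|_r=((2^e-1)_r)^h(h!)_r$. For $r=3$ this gives (5) and $|L|_3\leq3^{3n/4}$. For $r\geq5$ we have $e\geq3$, so $|L|_r<2^n5^{n/12}$. Both bounds are below $2^{6n/5}$.
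\end{proof}

\section{Proof of Theorem \ref{th1}}

By \cite{MZD,AMR,Kh,MR}, we may assume that $n\geq12$. Let $L=L_n(2)$, and let $G$ be a finite group with $|G|=|L|$ and $D(G)=D(L)$. Take $m$ and $v$ as in Lemma~\ref{l:two}, and put
$$z=|\pi(2^m-1)|=|\Gamma_G[v]|,\qquad M=2^{6n/5},\qquad U=Y(L)\setminus\Gamma_G[v].$$
There is a class of each index $i$ with $n/2<i\leq n$. Since $z\leq n/5$, we have $|U|\geq3n/10$.

\begin{lemma}\label{l:tri}
For every $u\in U$, some coclique of size $3$ in $\Gamma(G)$ contains $u$ and $v$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:adj}(2), the prime $u$ has at least $n/2-1>z$ non-neighbors in $\Gamma(L)$. It has the same number in $\Gamma(G)$, so one of these lies outside $\Gamma_G[v]$.
\end{proof}

The vertex $2$ has a non-neighbor in $\Gamma(L)$, and hence in $\Gamma(G)$. So Lemma~\ref{l:vas} applies, and we keep its notation $K$, $\ov G$, $S$.

\begin{lemma}\label{l:vinS}
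The prime $v$ divides $|S|$ and does not divide $|K|$.
\end{lemma}

\begin{proof}
Suppose that $v\in\pi(K)$. Lemmas~\ref{l:tri} and~\ref{l:vas}(2) give $U\subseteq\pi(S)\setminus\pi(K)$. By Lemma~\ref{l:rad}(3), the product of the primes in $U$ is less than $|L|_v<2^n$. These primes have index at least $7$, so each is at least $11$. But $11^{3n/10}>2^n$, a contradiction.

If $v\notin\pi(S)$, then $v$ divides $|\Out S|$. So $S$ is of Lie type over a field of order $p_0^{f_0}$, and $v$ divides $f_0$ by Lemma~\ref{l:lie}. If $p_0$ is odd, then $|L|_{p_0}\geq3^v>M$, which is impossible. If $p_0=2$, then $R_v(2)\subseteq\pi(S)\subseteq\pi(L)$, which is impossible because $v>n$.
\end{proof}

\begin{lemma}\label{l:LieType}
The group $S$ is of Lie type.
\end{lemma}

\begin{proof}
It is not sporadic, because $v>71$. If $S=A_k$, then $k\geq v\geq2n-1\geq3\lfloor n/2\rfloor+3$. So $|S|_3>|L|_3$ by Lemma~\ref{l:two}(5).
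\end{proof}

Let $p_0$ be the characteristic of $S$, and put $\sigma=\pi(K)\setminus\{2,p_0\}$.

\begin{lemma}\label{l:sigma}
Every prime in $\sigma$ is adjacent to $v$ in $\Gamma(G)$. In particular, $|\sigma|\leq z-1$.
\end{lemma}

\begin{proof}
Suppose that $r\in\sigma$ is not adjacent to $v$, and let $|K|_r=r^a$. Lemmas~\ref{l:rad}(1) and~\ref{l:deg}(1) give $a\geq(v-1)/2\geq n-1$. Then $|L|_r\geq3^{n-1}>M$, a contradiction.
\end{proof}

\begin{lemma}\label{l:char2}
$p_0=2$.
\end{lemma}

\begin{proof}
Suppose that $p_0$ is odd. The primes in $\sigma\cup\{p_0\}$ contribute at most $M^z$ to $|L|_{2'}$. The other odd primes do not divide $|K|$, so by Lemma~\ref{l:lie} they contribute at most $|\Aut S|_{p_0'}<|S|_{p_0}^3<M^3$. Therefore,
$$\frac{n(n+1)}2-2<\frac{6n}5(z+3).$$
For $n\geq13$ this is false, since $z\leq n/5$. For $n=12$ it is false, since $z=2$.
\end{proof}

\begin{lemma}\label{l:final1}
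$G\simeq L$.
\end{lemma}

\begin{proof}
Let $S$ be defined over a field of order $2^f$. The order of $2$ modulo any odd prime in $\pi(S)$ is at most $n\leq m+1$, and the odd number $m$ is one of these orders. If $S$ is not linear, the order formulas and Lemma~\ref{l:zs} show that an order of at least $4m/3>m+1$ also occurs (the ratio $4/3$ comes from $E_6$). Hence $S=L_k(2^f)$, where $kf\leq n$ and $m=jf$ for some $j\leq k$. In particular, $f$ is odd.

If $f\geq3$, then $k\leq n/3$ and
$$\log_2|\Aut S|_{2'}<\frac{fk(k+1)}2+\log_2f\leq\frac{n^2}6+\frac n2+\log_2n.$$
On the other hand, $|L|_{2'}\leq M^{z-1}|\Aut S|_{2'}$ by Lemma~\ref{l:sigma}. This gives $\log_2|\Aut S|_{2'}>0.26n^2+1.7n-2$, a contradiction. So $f=1$ and $m\leq k\leq n$.

Suppose that $k=m=n-1$. A prime $r\in R_n(2)$ does not divide $|\Aut S|$, so $r\in\sigma$. By Lemmas~\ref{l:two}(2) and~\ref{l:sigma}, the set $\Gamma_G[v]$ contains $\pi(2^m-1)$ and the further prime $r$. This contradicts $|\Gamma_G[v]|=z$. Thus $S\simeq L$, and $G=S$ because the orders agree.
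\end{proof}

\section{Proof of Theorem \ref{th2}}

Let $L$ be a simple classical group over a field of order $q=p^f$. Put $n=n(L)$, $Y=Y(L)$, $w=w(L)$, and suppose that $|Y|\geq Cw$, where $C$ is sufficiently large. At most $w$ primes have a given index, so $n\geq C$. We may therefore assume that $n$ exceeds any absolute constant.

Let $|G|=|L|$ and $D(G)=D(L)$. Call a prime {\em extreme} if its index is at least $n-2$. Lemma~\ref{l:nb} and the equality of degrees give two facts about $\Gamma(G)$:
\begin{gather}
\text{a prime of index at least $n/2$ has at least $|Y|-w$ non-neighbors;}\label{eq:a}\\
|\Gamma_G[v]|\leq3w\text{ for every extreme prime }v.\label{eq:b}
\end{gather}

We first recover large cocliques from the degrees. The counting identity used here is familiar from the theory of split graphs \cite{HS}; splittings of the prime graphs of simple groups are studied in \cite{LMMVZ}.

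\begin{lemma}\label{l:turan}
Every subset $U$ of $Y$ with $|U|\geq|Y|/2$ contains a coclique of $\Gamma(G)$ of size at least $C/4$.
\end{lemma}

\begin{proof}
Put $X=\pi(L)\setminus Y$. For a graph on $X\cup Y$, let $\epsilon(X)$ and $\epsilon(Y)$ be the numbers of edges inside $X$ and inside $Y$. Then
$$\sum_{r\in Y}\deg r-\sum_{r\in X}\deg r=2\epsilon(Y)-2\epsilon(X).$$
The left side is the same for $\Gamma(G)$ and $\Gamma(L)$. By Lemma~\ref{l:adj}(1), $\epsilon(X)$ is as large as possible in $\Gamma(L)$. Hence $\Gamma(G)$ has no more edges inside $Y$ than $\Gamma(L)$ has. By Lemma~\ref{l:nb}, this number is at most $(w-1)|Y|/2$. So the subgraph of $\Gamma(G)$ on $U$ has average degree at most $2(w-1)$. By Tur\'an's theorem it has a coclique of size at least $|U|/2w\geq C/4$.
\end{proof}

By Lemma~\ref{l:adj}(4), we have $t(2,G)\geq2$. So Lemma~\ref{l:vas} applies, and we keep its notation. Now $t(S)\geq C/4-1$. The value of $t$ is bounded on the sporadic groups and on the groups of Lie type of bounded rank \cite{VV05,VV11}. Hence $S$ is an alternating group of large degree, or a classical group with $n(S)\geq12$.

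\begin{lemma}\label{l:extreme}
If an extreme prime $v$ divides $|K|$, then $S$ is a classical group in characteristic $v$.
\end{lemma}

\begin{proof}
Put $U=Y\setminus\Gamma_G[v]$. Then $|U|\geq|Y|/2$ by \eqref{eq:b}. By \eqref{eq:a}, each $u\in U$ has a non-neighbor outside $\Gamma_G[v]$, so $u$ and $v$ lie in a coclique of size $3$. Lemma~\ref{l:vas}(2) gives $U\subseteq\pi(S)\setminus\pi(K)$.

Suppose that $S=A_k$. There are at least $|U|\geq Cw/2$ primes up to $k$. As $k$ is large, at least a third of the primes up to $k$ are odd, different from $v$, and at most $k/2$. For these primes the Sylow subgroups of $S$ are noncyclic, so they are adjacent to $v$ by Lemma~\ref{l:rad}(2). This contradicts \eqref{eq:b}.

Suppose that $S$ is classical in characteristic $p_0\neq v$. By Lemma~\ref{l:turan}, the set $U$ contains a coclique $\rho$ of size $7$, which is also a coclique of $\Gamma(S)$. By Lemma~\ref{l:adj}(3) for $S$, at most four primes of $\rho$ are equal to $p_0$ or nonadjacent to $p_0$ in $\Gamma(S)$. The other primes of $\rho$, at least three in number, are Fermat primes by Lemma~\ref{l:rad}(4). Their indices with respect to $S$ are therefore powers of $2$. So either two of them have index at most $n(S)/2$, or two of them have the same even index. Both cases contradict Lemma~\ref{l:adj}(1) for $S$.
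\end{proof}

\begin{lemma}\label{l:classical}
The group $S$ is classical.
\end{lemma}

\begin{proof}
Suppose that $S=A_k$. By Lemma~\ref{l:vas}(3), the non-neighbors of $2$ in $\Gamma(G)$ divide $|S|$. They must then lie between $k-3$ and $k$, so there are at most two of them. The degree of $2$ is the same in $\Gamma(L)$, so the class $R$ from Lemma~\ref{l:adj}(4) has at most two elements. By Lemma~\ref{l:size}, some $v\in R$ satisfies $|L|_v\geq q^{n^{1/3}/2}$. Lemma~\ref{l:extreme} gives $|S|_v=|L|_v$. Since $v\geq n$,
$$\frac{n^{1/3}\log q}2\leq\log|A_k|_v\leq\frac{k\log v}{v-1}\leq\frac{k\log n}{n-1}.$$
Now take $r\in\{2,3\}\setminus\{p\}$. Then $2^{k/4}\leq|A_k|_r\leq(4(q+1))^n$, so $k=O(n\log q)$. The two estimates are incompatible for large $n$.
\end{proof}

Let $S$ be defined over a field of order $p_0^{f_0}$, where $p_0$ is a prime. Fix a class $R$ of index $n-1$ or $n-2$ that does not contain $p_0$. By Lemmas~\ref{l:extreme} and~\ref{l:size},
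\begin{equation}\label{eq:R}
|\ov G|_R=|L|_R\geq q^{n^{1/3}}.
\end{equation}

\begin{lemma}\label{l:join}
A prime $r\in\pi(K)\setminus\{p_0\}$ has no non-neighbors in $\pi(S)$.
\end{lemma}

\begin{proof}
Otherwise Lemmas~\ref{l:rad}(1) and~\ref{l:deg}(2) give $\log|\ov G|=O(\log^2a)$, where $a\leq\log_2|L|<3n^2\log_2q$. Thus $\log|\ov G|=O(\log^2n\cdot\log q)$, which contradicts \eqref{eq:R}.
\end{proof}

\begin{lemma}\label{l:large}
No prime of index at least $n/2$, other than $p_0$, divides $|K|$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:lie}, we have $|\Out S|=O(n^2\log q)$. So \eqref{eq:R} shows that some $v\in R$ divides $|S|$. Lemma~\ref{l:join} and \eqref{eq:b} now give $|\pi(K)\setminus\pi(S)|\leq3w$.

Let $b$ be the number of primes in $\pi(\ov G)\setminus\pi(S)$. They divide $f_0$, so $f_0$ has at least $2^b$ divisors. By Lemmas~\ref{l:zs} and~\ref{l:lie},
$$2^b-3\leq|\pi(p_0^{f_0}-1)|\leq|\pi(L)|\leq nw+1.$$
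Since $|Y|\geq n/2-1$ and $|Y|\geq w$, it follows that $b=O(\log|Y|)$.

By Lemma~\ref{l:join}, a prime in $\pi(K)\setminus\{p_0\}$ has at most $3w+b$ non-neighbors. This is less than $|Y|-w$ when $C$ is large, and \eqref{eq:a} completes the proof.
\end{proof}

\begin{lemma}\label{l:samechar}
$p_0=p$.
\end{lemma}

\begin{proof}
At least $n/2-2$ classes do not contain $p_0$. By Lemmas~\ref{l:large} and~\ref{l:size}, we have $\log|\ov G|\geq(n/2-2)n^{1/3}\log q$. If $p_0\neq p$, then Lemmas~\ref{l:lie} and~\ref{l:size} give $\log|\ov G|<4\log|L|_{p_0}=O(n\log q)$, a contradiction.
\end{proof}

\begin{lemma}\label{l:parts}
Let $e\geq nf/2$, and let $r\in R_e(p)\cap\pi(L)$ have index at least $n/2$. Then $|S|_r=|L|_r$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:artin}, we have $12f_0\leq e_1(S)\leq e_1(L)\leq2nf$. So $r>e>2f_0$, and $r$ divides neither $2f_0$ nor $p^{2f_0}-1$. Hence $r\notin\pi(\Out S)$. Also $r\notin\pi(K)$ by Lemmas~\ref{l:large} and~\ref{l:samechar}.
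\end{proof}

\begin{lemma}\label{l:final2}
Either $G\simeq L$ or $\{G,L\}=\{S_{2n}(q),O_{2n+1}(q)\}$.
\end{lemma}

\begin{proof}
Since $|G|=|L|$, it is enough to prove the statement with $S$ in place of $G$. Suppose that it fails. By Lemma~\ref{l:parts} and the inclusion $\pi(S)\subseteq\pi(L)$, the groups $S$ and $L$ have the same invariants $e_1$ and $e_2$. Put $k=e_1/(e_1-e_2)$, and use Lemma~\ref{l:artin}.

If $k$ is not an integer, then $n$ is even, $L=U_n(q)$, and $S=U_{n-1}(q)$. Let $e=nf$ if $4$ divides $n$, and $e=nf/2$ otherwise. A prime in $R_e(p)$ has index $n$ and divides $|L|$ but not $|S|$. This contradicts Lemma~\ref{l:parts}.

So $k$ is an integer. The two groups are not both linear, so $y=p^{(e_1-e_2)/2}$ is an integer, and $S$ and $L$ occur in different rows of the table below. In it, $P=\prod_{i=2}^{k-1}(y^{2i}-1)$, and the orders are given up to a divisor of $4(y^2-1)$.
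$$
\begin{array}{l|l}
O^-_{2k}(y)&y^{k(k-1)}(y^2-1)P(y^k+1)\\
L_k(y^2)&y^{k(k-1)}P(y^{2k}-1)\\
S_{2k}(y),\ O_{2k+1}(y)&y^{k^2}(y^2-1)P(y^{2k}-1)\\
O^+_{2k+2}(y)&y^{k(k+1)}(y^2-1)P(y^{2k}-1)(y^{k+1}-1)
\end{array}
$$

If the last row occurs, then it is $L$, because $|S|_p\leq|L|_p$. In this case $n=k+1$ and $q=y$. A prime $r\in R_{nf}(p)$ has index at least $n/2$ and satisfies $|S|_r<|L|_r$, contrary to Lemma~\ref{l:parts}. Hence the last row does not occur, and $n=k$.

Define $e$ by $p^e=y^k$, and take $r\in R_e(p)$. Then $e\geq nf/2$, and $r$ has index at least $n/2$. The $r$-part of the order in the first row is smaller than in the second and third. By Lemma~\ref{l:parts}, the first row does not occur either.

Thus $S=L_n(q^2)$, and $L$ is $S_{2n}(q)$ or $O_{2n+1}(q)$. Then $\pi(S)=\pi(L)$ and $|L|_p/|S|_p=q^n>|\Out S|_p$. So $|K|_p=p^a$ with $1\leq a\leq nf$. A prime in $R_{2nf}(p)$ divides $|S|$ but not $|GL_a(p)|$. By Lemma~\ref{l:rad}(1), the vertex $p$ has no non-neighbors in $\Gamma(G)$. By Lemma~\ref{l:adj}(3), it has one in $\Gamma(L)$. This contradicts $D(G)=D(L)$.
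\end{proof}

\begin{proof}[Proof of Corollary~{\rm\ref{cor}}]
(1) An integer $N$ has $O(\log N/\log\log N)$ distinct prime divisors. Hence $w(L)=O(n\log q/\log n)=O(n/c)$. Since $|Y(L)|\geq n/2-1$, the hypothesis of Theorem~\ref{th2} holds when $c$ is large.

(2) Fix $n$. By Halberstam's theorem \cite{Hal}, the number of prime divisors of $\Phi_e(q)$, as $q$ runs over the primes, has normal order $\log\log q$. So, outside a set of primes $q$ of density zero, $|R_e(q)|=(1+o(1))\log\log q$ for all $e\leq2n$. An integer $j\leq2n$ has at most $2\sqrt{2n}$ divisors. Therefore,
$$\frac{|Y(L)|}{w(L)}\geq\frac{n/2-1}{2\sqrt{2n}}+o(1)$$
for these $q$. This exceeds $C$ when $n\geq n_0$ and $q$ is large.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} B. Akbari, A. R. Moghaddamfar, OD-characterization of certain four dimensional linear groups with related results concerning degree patterns, arXiv:1304.7341.

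\bibitem{ACHM} M. Akbari, X. Y. Chen, F. Hassani, A. R. Moghaddamfar, OD-characterization of some simple unitary groups, arXiv:1807.07472.

\bibitem{AMR} M. Akbari, A. R. Moghaddamfar, S. Rahbariyan, A characterization of some finite simple groups through their orders and degree patterns, Algebra Colloq. 19 (2012), 473--482.

\bibitem{Asch} M. Aschbacher, Finite Group Theory, 2nd ed., Cambridge Univ. Press, 2000.

\bibitem{FT} W. Feit, J. Tits, Projective representations of minimum degree of group extensions, Canad. J. Math. 30 (1978), 1092--1102.

\bibitem{GLS} D. Gorenstein, R. Lyons, R. Solomon, The Classification of the Finite Simple Groups, Number 3, Amer. Math. Soc., 1998.

\bibitem{Hal} H. Halberstam, On the distribution of additive number-theoretic functions III, J. London Math. Soc. 31 (1956), 14--27.

\bibitem{HS} P. L. Hammer, B. Simeone, The splittance of a graph, Combinatorica 1 (1981), 275--284.

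\bibitem{Kh} B. Khosravi, Some characterizations of $L_9(2)$ related to its prime graph, Publ. Math. Debrecen 75 (2009), 375--385.

\bibitem{KLST} W. Kimmerle, R. Lyons, R. Sandling, D. N. Teague, Composition factors from the group ring and Artin's theorem on orders of simple groups, Proc. London Math. Soc. 60 (1990), 89--122.

\bibitem{KL} P. Kleidman, M. Liebeck, The Subgroup Structure of the Finite Classical Groups, Cambridge Univ. Press, 1990.

\bibitem{Kov} K. A. Kovalchuk, On characterization of finite simple groups by order and Gruenberg--Kegel graph, arXiv:2612.06488.

\bibitem{LMMVZ} M. L. Lewis, J. Mirzajani, A. R. Moghaddamfar, A. V. Vasil'ev, M. A. Zvezdina, Simple groups whose prime graph or solvable graph is split, arXiv:1809.09811.

\bibitem{LMVW} T. Li, A. R. Moghaddamfar, A. V. Vasil'ev, Zh. Wang, On recognition of the direct squares of the simple groups with abelian Sylow 2-subgroups, arXiv preprint, December 2023.

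\bibitem{MR} A. R. Moghaddamfar, S. Rahbariyan, OD-characterization of some linear groups over binary field and their automorphism groups, Comm. Algebra 43 (2015), 2308--2334.

\bibitem{MZD} A. R. Moghaddamfar, A. R. Zokayi, M. R. Darafsheh, A characterization of finite simple groups by the degrees of vertices of their prime graphs, Algebra Colloq. 12 (2005), 431--442.

\bibitem{MM} A. Mohammadzadeh, A. R. Moghaddamfar, Several quantitative characterizations of some specific groups, Comment. Math. Univ. Carolin. 58 (2017), 19--34.

\bibitem{V05} A. V. Vasil'ev, On connection between the structure of a finite group and the properties of its prime graph, Siberian Math. J. 46 (2005), 396--404.

\bibitem{V15} A. V. Vasil'ev, On finite groups isospectral to simple classical groups, J. Algebra 423 (2015), 318--374.

\bibitem{VGM} A. V. Vasil'ev, M. A. Grechkoseeva, V. D. Mazurov, Characterization of the finite simple groups by spectrum and order, Algebra Logic 48 (2009), 385--409.

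\bibitem{VV05} A. V. Vasil'ev, E. P. Vdovin, An adjacency criterion for the prime graph of a finite simple group, Algebra Logic 44 (2005), 381--406.

\bibitem{VV11} A. V. Vasil'ev, E. P. Vdovin, Cocliques of maximal size in the prime graph of a finite simple group, Algebra Logic 50 (2011), 291--322.

\bibitem{ZS} L. Zhang, W. Shi, OD-characterization of the projective special linear groups $L_2(q)$, Algebra Colloq. 19 (2012), 509--524.

\bibitem{Zs} K. Zsigmondy, Zur Theorie der Potenzreste, Monatsh. Math. Phys. 3 (1892), 265--284.

\end{thebibliography}

\end{document}
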